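# A short proof of Hopkins's formula for central values of Hecke $L$-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins expressed the central values of certain Hecke $L$-series as sums over types of maximal quaternion orders. Each term is an algebraic integer times an integer bounded by an embedding number. We give a short elementary proof. One Poisson summation writes a product of two binary theta values as a value of the theta series of a quaternion ideal. This replaces the abelian surfaces, the genus-two transformation law and the reciprocity law used previously.

## 1. The theorem

Let $p>3$ and $N$ be primes congruent to $3$ modulo $4$. Put $K=\mathbb Q(\sqrt{-p})\subset\mathbb C$ and $L=\mathbb Q(\sqrt{-N})$. Both fields have odd class number. Assume that $N$ splits in $K$ as $\mathcal N\bar{\mathcal N}$. Let $\chi$ be the Legendre symbol on $\mathbb Z/N=\mathcal O_K/\mathcal N$, and let $\psi$ be a Hecke character of conductor $\mathcal N$ with $\psi((\alpha))=\chi(\alpha)\alpha$. Write $\omega_N=|\mathcal O_L^\times|$, $e(z)=e^{2\pi iz}$, and $\|\cdot\|$ for the norm of an ideal.

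Call an ideal $\mathfrak a\subset\mathcal O_K$ *admissible* if it is primitive and $a=\|\mathfrak a\|$ is prime to $N$. Every class contains admissible ideals of norm prime to any given integer. For admissible $\mathfrak a$ there are integers $b,c$ with $b^2+p=4Nac$ such that
$$
\mathfrak a\bar{\mathcal N}=Na(\mathbb Z+\mathbb Z\tau),\qquad 
\mathfrak a=a(\mathbb Z+\mathbb ZN\tau),\qquad 
\tau=\tau_{\mathfrak a}=\frac{-b+\sqrt{-p}}{2Na}.
$$
The point $\tau$ is determined modulo $\mathbb Z$. We have $\gcd(b,2N)=\gcd(a,b,c)=1$, and $b \bmod 2N$ depends only on $\mathcal N$.

For a fractional ideal $\mathfrak q$ of $L$ put
$$
\theta_{\mathfrak q}(z)=\sum_{\lambda\in\mathfrak q}e\!\left(\frac{\lambda\bar\lambda}{\|\mathfrak q\|}z\right),\qquad 
\Theta(\mathfrak a,\mathfrak q)=\frac{\psi(\mathfrak a)}{a}\cdot\frac{\theta_{\mathfrak q}(\tau_{\mathfrak a})}{\Omega}.
$$
Here $a/\psi(\mathfrak a)=\overline{\psi(\mathfrak a)}$ is the number written $\psi_{\bar{\mathcal N}}(\bar{\mathfrak a})$ in [Ho], and $\Omega=\eta(\bar{\mathcal N})\eta(\mathcal O_K)$ is the fixed period used there. We need only that $\Omega^{24}=\Delta(a\tau)\Delta(Na\tau)$ for every admissible $\mathfrak a$, where $\Delta=\eta^{24}$. So the convention for the root of unity in $\Omega$ is immaterial.

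Let $B$ be the rational quaternion algebra with $u^2=-p$, $v^2=-N$ and $uv=-vu$. We will see that it is ramified exactly at $p$ and $\infty$. Embed $K$ and $L$ in $B$ by $\sqrt{-p}=u$ and $\sqrt{-N}=v$. For $\tau=\tau_{\mathfrak a}$ define
$$
I_{\mathfrak q}=\mathfrak q+\tau v\mathfrak q,\qquad 
R_{\mathfrak q}=\{x\in B: I_{\mathfrak q}x\subset I_{\mathfrak q}\}.
$$
These are the lattice $I_z$ and the order $R_z$ of [Ho, §5].

For a maximal order $R$, let $C_R$ be the set of classes $[\mathfrak q]$ with $R_{\mathfrak q}$ conjugate to $R$. Let $h_R(-N)$ be the number of embeddings $\mathcal O_L\to R$ modulo conjugation by $R^\times$. All such embeddings are optimal.

**Theorem.**

**(a)** *The order $R_{\mathfrak q}$ is maximal and independent of $\tau$. Its conjugacy class depends only on $[\mathfrak q]$, and $|C_R|\le h_R(-N)$.*

**(b)** *The number $\Theta(\mathfrak a,\mathfrak q)$ depends only on $[\mathfrak a]$ and $[\mathfrak q]$, and is an algebraic integer.*

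**(c)** *If $[\mathfrak q],[\mathfrak q']\in C_R$, then $\Theta(\mathfrak a,\mathfrak q')=\pm\Theta(\mathfrak a,\mathfrak q)$, with one sign valid for all $\mathfrak a$.*

**(d)** *For $[\mathfrak q]\in C_R$, use (c) to write $\Theta(\mathfrak a,\mathfrak q)=\varepsilon_{\mathfrak a}(\mathfrak q)\,\Theta_{\mathfrak a,R}$ with $\varepsilon_{\mathfrak a}(\mathfrak q)=\pm1$. Set $\Theta_{\mathfrak a,R}=0$ if $C_R$ is empty, and put $h^\varepsilon_{\mathfrak a,R}(-N)=\sum_{[\mathfrak q]\in C_R}\varepsilon_{\mathfrak a}(\mathfrak q)$. Then*
$$
L(\psi,1)=\frac{2\pi\,\Omega}{\omega_N\sqrt N}\sum_{[R]}\ \sum_{[\mathfrak a]\in \mathrm{Cl}(K)}\Theta_{\mathfrak a,R}\;h^\varepsilon_{\mathfrak a,R}(-N),
$$
*where $[R]$ runs over the conjugacy classes of maximal orders of $B$. Each $\Theta_{\mathfrak a,R}$ is an algebraic integer, and each $h^\varepsilon_{\mathfrak a,R}(-N)$ is an integer of absolute value at most $h_R(-N)$.*

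Part (d) is Hopkins's main theorem [Ho, Theorem 3.6]. She fixes the sign of $\Theta_{\mathfrak a,R}$ by asking for positive real part; we allow either sign. She also describes $C_R$ by equivalence of points in Siegel space. We prove in §6 that the descriptions agree.

The constant is printed in [Ho, Theorem 3.6] with $\pi$ in place of $2\pi$. This is a slip, since the formula is a regrouping of [Ho, (3.4)], which has $2\pi$. The printed form is correct if $\omega_N$ is read there as $|\mathcal O_L^\times/\{\pm1\}|$.

### Previous work

Starting from Hecke's evaluation of weight-one Eisenstein series [He], Pacetti [Pa] proved a formula of this shape indexed by quaternion ideal classes. He introduced the period $\Omega$ and the lattices $I_{\mathfrak q}$, and proved integrality and equality up to sign at equivalent Siegel points. Hopkins [Ho] obtained the formula indexed by maximal orders, with the bound by $h_R(-N)$. I know of no other proof of her theorem.

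Her proof constructs an order of endomorphisms of a polarized abelian surface. It proves maximality prime by prime, with a machine computation at $2$, and identifies this order with $R_{\mathfrak q}$. The genus-two theta transformation law then gives equality of theta values up to an eighth root of unity. Pacetti's results, which use Shimura reciprocity, reduce this root of unity to a sign.

### What is new

The contribution here is the proof. We show that every *product* $\Theta(\mathfrak a,\mathfrak q)\Theta(\mathfrak b,\mathfrak q)$ is constant on $C_R$. This gives (c) at once, with no root of unity to determine. Maximality becomes a single index computation. The proof uses no abelian varieties, Siegel modular forms, class field theory, mass formula or machine computation, and it assumes no result of [Ho] or [Pa].

Several ideas are borrowed. Lemma 2 is a two-dimensional version of the factorization formula of Rodriguez Villegas and Zagier [RZ]. Explicit orders like $R_0$ below appear in Ibukiyama [Ib]. Recovering $[\mathfrak q]$ from $[\mathfrak q]^2$ is Hopkins's idea. Proving integrality by $q$-expansions is classical, and Pacetti also uses it.

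## 2. Classical facts used

**(T) Binary theta series** [Ei]. The series $\theta_{\mathfrak q}$ depends only on $[\mathfrak q]$. It is a modular form of weight $1$ and character $\chi$ on $\Gamma_0(N)$, and
$$\theta_{\mathfrak q}\bigl(-1/(Nz)\bigr)=-i\sqrt N\,z\,\theta_{\mathfrak q}(z).$$

**(E) Hecke's Eisenstein series** [He]. The series $\frac12\sum_{(m,n)\ne(0,0)}\chi(n)(mNz+n)^{-1}|mNz+n|^{-2s}$ continues analytically to $s=0$. Its value there is
$$
L(\chi,1)+\frac{2\pi}{\sqrt N}\sum_{n\ge1}\sum_{d\mid n}\chi(d)e(nz)=\frac{2\pi}{\omega_N\sqrt N}\sum_{[\mathfrak q]}\theta_{\mathfrak q}(z).
$$
The displayed equality follows from Dirichlet's formulas for the class number and for representation numbers.

**(J) Integrality of singular values** [La, Ch. 5]. Let $F$ be holomorphic on the upper half-plane. Suppose that it has finitely many $SL_2(\mathbb Z)$-translates, each a Laurent series in some $e(z/n)$ with finite principal part and algebraic integer coefficients. Then $F$ takes algebraic integer values at imaginary quadratic points. Indeed, the elementary symmetric functions of the translates are polynomials in $j$ with algebraic integer coefficients, and $j$ is integral at such points.

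**(Q) Maximal orders** [Vo, Chs. 15–18]. The discriminant of a rational quaternion algebra divides the reduced discriminant of each order, with equality exactly for maximal orders. A lattice with maximal right order is invertible and has maximal left order. Suppose the algebra has discriminant $p$, and a maximal order $M$ contains an element $\rho$ of reduced norm $p$. Then the two-sided fractional ideals of $M$ are $rM$ and $r\rho M$ with $r\in\mathbb Q^\times$.

## 3. The lattices: proof of (a)

We have $B=L\oplus uL$. The elements of $uL$ have reduced trace zero, and they are exactly the elements that anticommute with $v$. The different of $L$ is $v\mathcal O_L$.

**The order.** Put $w=2a\tau v=(b-u)v^{-1}$. It has trace zero, so $w^2=-\operatorname{nrd}(w)=-4ac$. For $\lambda\in\mathcal O_L$,
$$
\lambda w-w\bar\lambda=\operatorname{trd}(\lambda w)=b\operatorname{Tr}_{L/\mathbb Q}(\lambda/v)\in\mathbb Z .
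$$
Thus $\mathcal O_Lw\subset\mathbb Z+w\mathcal O_L$. For each divisor $d$ of $4ac$, the lattice $d\mathcal O_L+w\mathcal O_L$ is therefore stable under right multiplication by $\mathcal O_L$ and by $w$. Taking $d=1$ shows that
$$R_0=\mathcal O_L+w\mathcal O_L$$
is an order. Taking $d=2a$ shows that $2aI_{\mathcal O_L}$ is a right $R_0$-module. The ring $R_0$ does not depend on $\tau$, because changing $b$ by a multiple of $N$ changes $w$ by an element of $\mathcal O_L$.

The order $R_0$ contains $\mathcal O_L+wv\mathcal O_L=\mathcal O_L\oplus u\mathcal O_L$ with index $N$. This orthogonal sum has Gram determinant $N\cdot p^2N$ for the form $\operatorname{trd}(x\bar x')$, so its reduced discriminant is $Np$. Hence $R_0$ has reduced discriminant $p$. Since $B$ is definite, its discriminant is not $1$. So $B$ has discriminant $p$, and $R_0$ is maximal.

Now $I_{\mathfrak q}=I_{\mathcal O_L}\mathfrak q$, and $\mathfrak q$ is locally principal. It follows that
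$$R_{\mathfrak q}=\mathfrak q^{-1}R_0\,\mathfrak q$$
is maximal, and that its conjugacy class depends only on $[\mathfrak q]$. It also follows that, for fixed $\tau$, all the $I_{\mathfrak q}$ have the same left order $M$, which is maximal by (Q).

**The bound.** For $\lambda,\mu\in\mathcal O_L$ we have $\lambda+w\mu=(\lambda+b\mu/v)-u\mu/v$. Since $N\nmid b$, the first component can vanish only if $\mu/v\in\mathcal O_L$. So $R_0\cap uL=u\mathcal O_L$, and
$$
R_{\mathfrak q}\cap uL=\mathfrak q^{-1}u\,\mathfrak q=u\,\bar{\mathfrak q}^{-1}\mathfrak q .
$$
This right $\mathcal O_L$-module has ideal class $[\mathfrak q]^2$.

For $[\mathfrak q]\in C_R$, choose an isomorphism $R_{\mathfrak q}\to R$ and restrict it to an embedding $\phi:\mathcal O_L\to R$. The elements of $R$ that anticommute with $\phi(v)$ form, through $\phi$, a right $\mathcal O_L$-module of class $[\mathfrak q]^2$. This class is unchanged when $\phi$ is composed with an automorphism of $R$. It determines $[\mathfrak q]$, because the class number of $L$ is odd.

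Thus distinct elements of $C_R$ give embeddings that are inequivalent even under $\operatorname{Aut}(R)$. In particular $|C_R|\le h_R(-N)$, which proves (a). ∎

**The norm form.** On $B$ put
$$
Q(x)=\frac{\operatorname{nrd}(x)}{N\|\mathfrak q\|},\qquad 
\langle x,x'\rangle=Q(x+x')-Q(x)-Q(x'),\qquad f_{\mathfrak q}=2Na\,Q .
$$
The lattices $v\mathfrak q$ and $\mathfrak q$ of $L$ are dual under $\langle\ ,\ \rangle$. Both $Q$ on $v\mathfrak q$ and $NQ$ on $\mathfrak q$ are the primitive integral binary form of discriminant $-N$ attached to $\mathfrak q$.

For $m\in v\mathfrak q$ and $n\in\mathfrak q$ we have
$$Q(\tau m+n)=|\tau|^2Q(m)+\operatorname{Re}(\tau)\langle m,n\rangle+Q(n),$$
that is,
$$
f_{\mathfrak q}(\tau m+n)=2c\,Q(m)-b\langle m,n\rangle+2a\,NQ(n). \tag{1}
$$
Since $\gcd(2a,b,2c)=1$, the form $f_{\mathfrak q}$ is the unique positive multiple of $\operatorname{nrd}$ whose values on $I_{\mathfrak q}$ generate $\mathbb Z$.

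**Lemma 1.** *Fix $\tau$, and let $[\mathfrak q],[\mathfrak q']\in C_R$. Then there are $\alpha\in K^\times$ and $\beta\in B^\times$ such that $x\mapsto\alpha x\beta$ is an isometry $(I_{\mathfrak q},f_{\mathfrak q})\to(I_{\mathfrak q'},f_{\mathfrak q'})$.*

*Proof.* From $N\in v\mathcal O_L$ and $Na\tau^2=-b\tau-c$ we get $Na\tau I_{\mathfrak q}\subset I_{\mathfrak q}$. Hence $u=2Na\tau+b$ lies in $M$.

Write $R_{\mathfrak q'}=\beta^{-1}R_{\mathfrak q}\beta$. The lattices $I_{\mathfrak q'}$ and $I_{\mathfrak q}\beta$ have the same left order and the same right order. So $I_{\mathfrak q'}(I_{\mathfrak q}\beta)^{-1}$ is a two-sided fractional $M$-ideal. By (Q) it equals $\alpha M$ with $\alpha\in\mathbb Q^\times\cup u\mathbb Q^\times$. Thus $I_{\mathfrak q'}=\alpha I_{\mathfrak q}\beta$. The map $x\mapsto\alpha x\beta$ scales $\operatorname{nrd}$ by a constant, so it is an isometry by the uniqueness just noted. ∎

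## 4. Hecke's formula and the proof of (b)

The integral ideals in the class of $\mathfrak a$ are the ideals $\bar\mu\mathfrak a$ with $\mu=mN\tau+n\neq0$ and $m,n\in\mathbb Z$. Each occurs twice. Since $a\bar\mu\equiv an \pmod{\mathcal N}$,
$$
\frac{\psi(\bar\mu\mathfrak a)}{\|\bar\mu\mathfrak a\|}=\frac{\chi(n)}{\mu}\cdot\frac{\psi(\mathfrak a)}{a}. \tag{2}
$$
Splitting $L(\psi,1+s)$ into ideal classes and applying (E) gives Hecke's formula
$$
L(\psi,1)=\frac{2\pi\,\Omega}{\omega_N\sqrt N}\sum_{[\mathfrak a]}\sum_{[\mathfrak q]}\Theta(\mathfrak a,\mathfrak q). \tag{3}
$$

Suppose $\mathfrak a'=\bar\mu\mathfrak a$ is also admissible, and let $\tau'=\tau_{\mathfrak a'}$. Then $\mu(\mathbb Z+\mathbb Z\tau')=\mathbb Z+\mathbb Z\tau$. So $\tau'=\gamma\tau$ for some $\gamma\in SL_2(\mathbb Z)$ with bottom row $(mN,n)$. By (T), $\theta_{\mathfrak q}(\tau')=\chi(n)\mu\,\theta_{\mathfrak q}(\tau)$. Together with (2), this gives $\Theta(\mathfrak a',\mathfrak q)=\Theta(\mathfrak a,\mathfrak q)$.

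For integrality, consider
$$
F(z)=\frac{\theta_{\mathfrak q}(z)^{24}}{\Delta(z)\Delta(Nz)},\qquad G(z)=\frac{\Delta(z/a)}{\Delta(z)} .
$$
By (T), $F$ is invariant under $\Gamma_0(N)$ and under $z\mapsto-1/(Nz)$. As $N$ is prime, its translates are $F(z)$ and $F((z+s)/N)$ for $0\le s<N$. The translates of $G$ have the form $r^{12}\Delta((rz+s)/t)/\Delta(z)$ with $rt=a$ and $0\le s<t$. So (J) applies to both functions, and
$$
\bigl(\theta_{\mathfrak q}(\tau)/\Omega\bigr)^{24}=F(\tau)\,G(a\tau)\,G(Na\tau)
$$
is an algebraic integer. So is $\psi(\mathfrak a)$, since a power of $\mathfrak a$ is principal.

Hence $a\,\Theta(\mathfrak a,\mathfrak q)$ is an algebraic integer. Applying this to two representatives of $[\mathfrak a]$ with coprime norms proves (b). ∎

## 5. The sign: proof of (c) and (d)

**Lemma 2.** *Let $\tau,a,b,c$ be as in §1, and let $k\ge1$ divide both $a$ and $c$. Choose $b^*$ with $bb^*\equiv1\pmod{2k}$. Then*
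$$
\theta_{\mathfrak q}(\tau/k)\,\overline{\theta_{\mathfrak q}(k\tau)}
=\frac{a\sqrt N}{k\sqrt p}\sum_{x\in I_{\mathfrak q}}e\!\left(\frac{b^*+i/\sqrt p}{2k}\,f_{\mathfrak q}(x)\right).
$$
*In particular, by Lemma 1, the left side is constant for $[\mathfrak q]\in C_R$.*

*Proof.* Put $y=\operatorname{Im}\tau=\sqrt p/(2Na)$. Write both theta series as sums over $v\mathfrak q$, with summation variables $m+kr$ and $r$ respectively. The left side becomes
$$
\sum_{m\in v\mathfrak q}e\bigl(\tau Q(m)/k\bigr)\sum_{r\in v\mathfrak q}e^{-4\pi kyQ(r)}\,e\bigl(\tau\langle m,r\rangle\bigr).
$$
The lattice $v\mathfrak q$ has covolume $\sqrt N$ and dual $\mathfrak q$. By Poisson summation for a Gaussian, the inner sum is
$$
\frac1{2ky\sqrt N}\sum_{n\in\mathfrak q}\exp\Bigl(-\frac{\pi}{ky}\bigl(Q(n)+\tau\langle m,n\rangle+\tau^2Q(m)\bigr)\Bigr).
$$
The constant in front equals $a\sqrt N/(k\sqrt p)$. Since $\tau^2-2iy\tau=|\tau|^2$, the total exponent of the term indexed by $(m,n)$ is
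$$
-\frac{\pi}{ky}\bigl(Q(n)+\tau\langle m,n\rangle+|\tau|^2Q(m)\bigr)
=-\frac{\pi f_{\mathfrak q}(x)}{k\sqrt p}-\frac{\pi i\langle m,n\rangle}{k},
\qquad x=\tau m+n .
$$
In particular the double sum converges absolutely. Finally, (1) gives $-\langle m,n\rangle\equiv b^*f_{\mathfrak q}(x)\pmod{2k}$, because $k$ divides $a$ and $c$. ∎

**Proof of (c).** Let $\mathfrak a$ and $\mathfrak b$ be admissible. We show that $\Theta(\mathfrak a,\mathfrak q)\Theta(\mathfrak b,\mathfrak q)$ is constant on $C_R$.

First we turn the second factor into a complex conjugate. Let $a_1,b_1,c_1$ be the integers attached to $\tau_{\mathfrak b}$. Replacing $b_1$ by $b_1+2Na_1$ replaces $c_1$ by $c_1+b_1+Na_1$, so we may assume $N\nmid c_1$. Then
$$\frac1{N\bar\tau_{\mathfrak b}}=\frac{-b_1+\sqrt{-p}}{2Nc_1}=\tau_{\mathfrak c}$$
for the admissible ideal $\mathfrak c=\mathbb Zc_1+\mathbb Z\frac{-b_1+\sqrt{-p}}2$. By (T),
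$$
\overline{\theta_{\mathfrak q}(\tau_{\mathfrak c})}=\theta_{\mathfrak q}\bigl(-1/(N\tau_{\mathfrak b})\bigr)=-i\sqrt N\,\tau_{\mathfrak b}\,\theta_{\mathfrak q}(\tau_{\mathfrak b}). \tag{4}
$$

The class number of $K$ is odd, so every class is a square. Choose a primitive ideal $\mathfrak k$, of norm $k$ prime to $pNc_1$, with $[\mathfrak c\mathfrak k^2]=[\mathfrak a]$. The ideal $\mathfrak c\mathfrak k^2$ is admissible. Let its attached integers be $(c_1k^2,b,d)$.

Then $\tau=k\tau_{\mathfrak c\mathfrak k^2}$ is a point attached to $\mathfrak c\mathfrak k$, with integers $(c_1k,b,dk)$, and $k\tau\equiv\tau_{\mathfrak c}\pmod{\mathbb Z}$. By Lemma 2,
$$\theta_{\mathfrak q}(\tau_{\mathfrak c\mathfrak k^2})\,\overline{\theta_{\mathfrak q}(\tau_{\mathfrak c})}$$
is constant on $C_R$. By (b) and (4), it equals $\Theta(\mathfrak a,\mathfrak q)\Theta(\mathfrak b,\mathfrak q)$ times a nonzero factor independent of $\mathfrak q$.

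So for $[\mathfrak q],[\mathfrak q']\in C_R$, the vectors $X_{\mathfrak a}=\Theta(\mathfrak a,\mathfrak q)$ and $Y_{\mathfrak a}=\Theta(\mathfrak a,\mathfrak q')$ satisfy
$$X_{\mathfrak a}X_{\mathfrak b}=Y_{\mathfrak a}Y_{\mathfrak b}\qquad\text{for all }\mathfrak a,\mathfrak b.$$
If $X=0$, then $Y=0$. Otherwise choose $\mathfrak b$ with $X_{\mathfrak b}\neq0$. Then $Y_{\mathfrak b}=\pm X_{\mathfrak b}$, and dividing gives $Y=\pm X$. ∎

**Proof of (d).** Group the terms of (3) according to the partition $\mathrm{Cl}(L)=\bigsqcup_{[R]}C_R$. This gives the formula. Integrality is (b), and $|h^\varepsilon_{\mathfrak a,R}(-N)|\le|C_R|\le h_R(-N)$ by (a). ∎

## 6. Complement: split-CM points

The theorem is now proved. This section identifies the sets $C_R$ with Hopkins's classes of Siegel points and finds their exact size. It recovers [Ho, Theorem 3.2] and a corrected form of [Ho, Theorem 3.3].

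Let $A_{\mathfrak q}$ be the Gram matrix of a basis of $v\mathfrak q$ for $\langle\ ,\ \rangle$. Hopkins's *split-CM point* is $\tau A_{\mathfrak q}$, in the Siegel upper half-space of degree two. Put $\kappa_R=1$ if $R$ has an element of reduced norm $p$, and $\kappa_R=2$ otherwise.

**Proposition.**

(i) *The points $\tau A_{\mathfrak q}$ and $\tau A_{\mathfrak q'}$ are $Sp_4(\mathbb Z)$-equivalent if and only if $R_{\mathfrak q}$ and $R_{\mathfrak q'}$ are conjugate.*

(ii) $|C_R|=\kappa_R\,h_R(-N)/2$.

*Proof.* (i) Attach to a Siegel point $Z$ the lattice $Z\mathbb Z^2+\mathbb Z^2$ with the Hermitian form of matrix $(\operatorname{Im}Z)^{-1}$. Two points are equivalent exactly when these lattices are isometric by a $\mathbb C$-linear map [BL, §§8.1–8.2].

The basis of $\mathfrak q$ dual to the chosen basis of $v\mathfrak q$ is a left $K$-basis of $B$. In these coordinates $I_{\mathfrak q}=\tau A_{\mathfrak q}\mathbb Z^2+\mathbb Z^2$, and
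$$\bar x^{\,t}(\operatorname{Im}\tau A_{\mathfrak q})^{-1}x=2Q(x)/\operatorname{Im}\tau=2f_{\mathfrak q}(x)/\sqrt p .$$
So equivalence means that there is a left $K$-linear isometry $g:(I_{\mathfrak q},f_{\mathfrak q})\to(I_{\mathfrak q'},f_{\mathfrak q'})$. If the orders are conjugate, Lemma 1 provides one.

Conversely, given $g$, the map $x\mapsto g(x)g(1)^{-1}$ fixes $K$ and preserves $\operatorname{nrd}$. It therefore preserves $K^\perp=Kv$ and sends $v$ to $\zeta v$, with $\zeta\in K$ of norm $1$. By Hilbert's Theorem 90, $\zeta=\alpha/\bar\alpha$ for some $\alpha\in K^\times$, so this map is $x\mapsto\alpha x\alpha^{-1}$. Hence $I_{\mathfrak q'}=\alpha I_{\mathfrak q}\beta$ with $\beta=\alpha^{-1}g(1)$, and the right orders are conjugate.

(ii) Suppose $\rho\in R$ has reduced norm $p$. Then $\rho$ normalizes $R$, by (Q). An embedding $\phi$ is never $R^\times$-conjugate to $\rho\phi\rho^{-1}$. Otherwise $\phi(L)$, which is its own centralizer, would contain an element of norm $p$, whereas $p$ is inert in $L$ by quadratic reciprocity.

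By §3, $C_R$ injects into the set of embeddings modulo $\operatorname{Aut}(R)$. So $|C_R|\le\kappa_Rh_R(-N)/2$ for both values of $\kappa_R$.

Eichler's formula [Gr, (1.12)] states that $\sum_i h_{R_i}(-N)=2|\mathrm{Cl}(L)|$, where the $R_i$ are the right orders of representatives of the left ideal classes of a fixed maximal order. The class $[R]$ occurs among them once for each class of two-sided $R$-ideals, that is, $\kappa_R$ times. Since $\sum_{[R]}|C_R|=|\mathrm{Cl}(L)|$, all the inequalities are equalities. ∎

**Remark.** The count in [Ho, Theorem 3.3] omits $\kappa_R$, because Eichler's sum is taken there over conjugacy classes of orders instead of ideal classes. This does not affect the bound in the main theorem.

The value $\kappa_R=2$ does occur with $C_R$ nonempty. Let $N<p$, and suppose $\lambda+u\mu\in R_{\mathfrak q}$, with $\lambda,\mu\in L$, has reduced norm $\lambda\bar\lambda+p\mu\bar\mu=p$. By §3, $\lambda\in v^{-1}\mathcal O_L$. Since $p$ is inert in $L$, in fact $\lambda\in pv^{-1}\mathcal O_L$, and $p^2/N>p$ forces $\lambda=0$. Then $\mu$ has norm $1$ and generates $\bar{\mathfrak q}^{-1}\mathfrak q$, so $\mathfrak q$ is principal. Thus for $p=43$ and $N=23$, both nonprincipal classes have $\kappa_{R_{\mathfrak q}}=2$.
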